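\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\operatorname{opt}}

\title{Minimum Dilation Stars in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dilation of a star is the largest factor by which a route through its
center exceeds the distance between the route's endpoints. For $n$ points in the
plane, we give a deterministic $O(n\log n)$-time algorithm for choosing the input
point that is the best center. The previous bound, due to Eppstein and Wortman,
was $O(n\,2^{\alpha(n)}\log^2 n)$ expected time. We also give a deterministic
$O(n\log n)$-time algorithm for finding the best center anywhere in $\R^d$, for
any fixed $d$, and we prove that both algorithms are optimal in the algebraic
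computation tree model. For $d\ge3$ we give a subquadratic algorithm for choosing
the best input point.
\end{abstract}

\noindent\textbf{Keywords:} Dilation, facility location, derandomization,
pseudo-disks, lower bounds

\section{Introduction}

Let $V$ be a set of $n\ge2$ distinct points in $\R^d$, where $d\ge2$ is fixed.
Joining every point of $V$ to a \emph{center} $x$ gives a \emph{star}, in which the
route from $a$ to $b$ has length $|ax|+|xb|$. The \emph{dilation} of the star is
the maximum ratio of this length to $|ab|$. We seek a center of minimum dilation.
In the \emph{unconstrained} problem the center may be any point of $\R^d$; in the
\emph{constrained} problem it must belong to $V$.

Our main result is a deterministic $O(n\log n)$-time algorithm for the constrained
problem in the plane (Theorem~\ref{thm:main}). We obtain the same deterministic
bound for the unconstrained problem in every fixed dimension
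(Theorem~\ref{thm:free}), and a matching lower bound for both problems
(Theorem~\ref{thm:lower}). For $d\ge3$ we solve the constrained problem in
$O(n^{2-(3d-2)/(2d^2-1)+\varepsilon})$ expected time (Theorem~\ref{thm:high}). We do
not determine its optimal exponent in those dimensions.

The planar algorithm has two ingredients. Each pair of points confines a good
center to an ellipse, and we show that the ellipses that matter cross each other
at most twice. Their intersection therefore has linear complexity, which removes
the factor $2^{\alpha(n)}$. To remove the extra logarithm and the randomization,
we maintain a lower bound on the optimum, together with a list of $O(t)$ ellipses
for each remaining candidate that suffices to evaluate it. A round replaces $t$ by
$t^{1-\eta}$, for a constant $\eta>0$, in roughly $O(n\log t)$ time. The costs of the
rounds form a geometric series.

Eppstein and Wortman~\cite{ew} introduced these problems. They evaluated a given
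star in $O(n\log n)$ time, solved the unconstrained problem in $O(n\log n)$ expected
time, and solved the planar constrained problem in $O(n\,2^{\alpha(n)}\log^2 n)$
expected time. Augustine, Eppstein, and Wortman~\cite{aew} gave a
$(1+\varepsilon)$-approximation for the constrained problem in $O(n\log n)$ expected
time, and noted an exact $O(n^2)$ bound for $d\ge3$. We know of no later
improvement of the exact bounds. Comparing chosen values with an unknown optimum is
the idea of Megiddo's parametric search~\cite{megiddo}. Chan~\cite{chan} used
randomization to avoid its overhead in several problems, including discrete
1-centers. Our rounds of polynomially shrinking subproblems resemble those in Ramos's
diameter algorithm~\cite{ramos}, and our covers are a form of shallow cutting. Keeping
such a cutting small by simplifying it after each refinement is an idea used by Chan
and Tsakalidis~\cite{ct}.

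We use the real RAM, in which, as in~\cite{ew}, algebraic problems of constant size
take constant time. No general position is assumed.

\section{The evaluation problem}

For a pair $e=\{a,b\}\subset V$ and a set $X$ of pairs, write
\[
 f_e(x)=\frac{|ax|+|xb|}{|ab|},\qquad F_X(x)=\max_{e\in X}f_e(x),
\]
with $F_\emptyset=1$. These functions are convex. The dilation $\Delta_x$ is the
maximum of $f_e(x)$ over all pairs, and a pair attaining it is a \emph{worst pair} for
$x$. If $x\in V$, pairs containing $x$ have value $1$, so it does not matter whether
$x$ is counted as a leaf. For distinct $u,v\in V$ we have
\begin{equation}\label{eq:sep}
 |uv|\ge(|ux|+|vx|)/\Delta_x .
\end{equation}

In this section we find $O(n)$ pairs that include a worst pair for every center. The
division into two cases, and the use of nearest neighbors and of sorted order,
follow~\cite{ew}; that such a set exists is stated in~\cite{aew}. We need a
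deterministic construction, and a sharper description of the pairs in the first case.

\subsection{The high dilation case}

Call $\{a,b\}$ \emph{short} if one of its points is among the $4^d$ nearest neighbors
of the other (ties broken arbitrarily), and every other point of $V$ is at distance at
least $\frac45|ab|$ from both $a$ and $b$. The set $H$ of short pairs has size $O(n)$.
Vaidya's all-nearest-neighbors algorithm~\cite{vaidya} finds it in $O(n\log n)$ time.

\begin{lemma}\label{lem:high}
If $\Delta_x\ge9$, every worst pair for $x$ is short.
\end{lemma}

\begin{proof}
Let $\{a,b\}$ be a worst pair, $\delta=|ab|$, and $\Delta=\Delta_x$. The triangle
inequality gives $2|ax|\ge(\Delta-1)\delta$. By~\eqref{eq:sep}, two points of $V$ in the
closed ball of radius $\delta$ about $a$ are at distance at least
$(2|ax|-2\delta)/\Delta\ge2\delta/3$. Comparing volumes, this ball contains at most $4^d$
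points of $V$. For $u\in V\setminus\{a\}$, \eqref{eq:sep} also gives
$\Delta|au|\ge2|ax|-|au|$, so $|au|\ge\frac{\Delta-1}{\Delta+1}\delta\ge\frac45\delta$. The
same holds for $b$.
\end{proof}

\begin{lemma}\label{lem:mid}
If two distinct short pairs have midpoints $z,z'$, and the longer has length $\delta$,
then $|zz'|\ge\delta/3$.
\end{lemma}

\begin{proof}
Let the pairs be $\{a,b\}$ and $\{a',b'\}$, with $|ab|=\delta$. If they share a point, say
$a=a'$, then $|zz'|=|bb'|/2\ge2\delta/5$. Otherwise
\[
 4|zz'|^2=|aa'|^2+|ab'|^2+|ba'|^2+|bb'|^2-|ab|^2-|a'b'|^2
 \ge\left(\tfrac{64}{25}-2\right)\delta^2>\tfrac49\delta^2 .\qedhere
\]
\end{proof}

\subsection{The low dilation case}

Let $p$ be a point of a closest pair of $V$, and let $\sigma$ be the length of that pair.
By~\eqref{eq:sep},
\begin{equation}\label{eq:near}
 \Delta_x\le9\quad\text{implies}\quad|px|\le9\sigma .
\end{equation}
Rank the points of $V$ by their distance from $p$.

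\begin{lemma}\label{lem:low}
There is a constant $l$ such that, whenever $\Delta_x\le9$, some worst pair for $x$ has
ranks differing by at most $l$.
\end{lemma}

\begin{proof}
If $\Delta_x=1$, every pair is worst. Otherwise let $\{a,b\}$ be a worst pair with
$0<|ax|\le|bx|$. For each $r>0$, the points $u\in V$ in the shell $r\le|ux|\le4r$ are
$2r/9$-separated by~\eqref{eq:sep}, so there are $O(1)$ of them.

We first show that $O(1)$ points satisfy $|ax|\le|ux|\le|bx|$. By the shell bound we may
assume $q=|ax|/|bx|<1/4$ and count only points with $|ux|\ge4|ax|$. We have
$\Delta_x\le(1+q)/(1-q)<1+4q$. If two such points, with $|ux|\le|vx|$, subtended an angle of
at most $\pi/3$ at $x$, then $|uv|\le|vx|$, and so $\Delta_x\ge1+|ux|/|vx|\ge1+4q$. Hence all
these angles exceed $\pi/3$, and there are $O(1)$ such points.

By~\eqref{eq:near}, a point $u$ ranked between $a$ and $b$ satisfies
$|ax|-18\sigma\le|ux|\le|bx|+18\sigma$. It remains to note that, for any $r$, only $O(1)$ points
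have $|ux|$ within $18\sigma$ of $r$. For $r\le36\sigma$ this holds because $V$ is
$\sigma$-separated, and for larger $r$ it follows from the shell bound.
\end{proof}

\subsection{The evaluation algorithm}

\begin{theorem}\label{thm:eval}
In $O(n\log n)$ deterministic time we can find a set $E$ of $O(n)$ pairs such that
$\Delta_x=F_E(x)$ for all $x\in\R^d$. Any center can then be evaluated in $O(n)$ time.
\end{theorem}

\begin{proof}
Take $H$ together with all pairs whose ranks differ by at most $l$, and apply
Lemmas~\ref{lem:high} and~\ref{lem:low}.
\end{proof}

\section{The unconstrained optimization problem}

\subsection{Classes and nets}

The following standard consequences of linearization are our substitute for random
sampling.

\begin{lemma}\label{lem:tools}
Fix a first-order formula $\Phi(u,y)$ over the reals, where $u$ and $y$ are tuples of real
variables. There is a constant $D\ge1$ such that the following hold, with deterministic
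algorithms, for any nonempty set $X$ of $s$ values of $u$.
\begin{enumerate}
\item[(a)] Given $y_1,\dots,y_q$ with $q\ge2$, in $O(s\log q+q^D)$ time we can partition $X$ into
$O(q^D)$ classes on which every $\Phi(\cdot,y_j)$ is constant, and tabulate these truth values.
\item[(b)] For any fixed $0<\beta<1/2$, in $O(s\log(s+1))$ time we can find a nonempty
\emph{net} $N\subseteq X$ of size $O(s^\beta)$ such that, for every $y$, if no member of $N$
satisfies $\Phi(\cdot,y)$ then only $O(s^{1-\beta/D})$ members of $X$ do.
\end{enumerate}
\end{lemma}

\begin{proof}
By quantifier elimination, $\Phi$ depends only on the signs of $O(1)$ fixed polynomials in
$(u,y)$. Map $u$ to the vector of its monomials of bounded degree, in some $\R^k$. For each $y$
the polynomials become affine functions on $\R^k$.

For (a), locate the mapped points in the resulting arrangement of $O(q)$ hyperplanes. This
takes $O(\log q)$ time per point after preprocessing polynomial in $q$~\cite{dl}.

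For (b), we use Matou\v{s}ek's partition theorem~\cite{matousek}: for $2\le r\le\sqrt s$, in
$O(s\log r)$ deterministic time, $s$ points of $\R^k$ can be partitioned into $O(r)$ parts of size
$O(s/r)$, each enclosed in a relatively open simplex, so that any hyperplane crosses (meets
without containing) $O(r^{1-1/k})$ of the simplices. Take $r=s^\beta$ and put one point of each
part in $N$. For any $y$, the truth value of $\Phi$ is constant on all but $O(r^{1-1/k})$ parts,
which proves the claim.
\end{proof}

\subsection{The optimization algorithm}

For a nonempty set $X$ of pairs, let $\opt(X)$ be the lexicographically least
$(\lambda,x)\in\R^{d+1}$ with $F_X(x)\le\lambda$. Since $E$ is small and explicit, we can compute
$\opt(E)$ by Clarkson's method~\cite{clarkson} with nets in place of samples, as did Chazelle and
Matou\v{s}ek~\cite{cm}. We include the short argument.

\begin{theorem}\label{thm:free}
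A point $o\in\R^d$ minimizing $\Delta_o$ can be found in $O(n\log n)$ deterministic time, along with
a set $B$ of $O(1)$ pairs such that $\opt(B)=(\Delta_o,o)$.
\end{theorem}

\begin{proof}
Given a set $X$ of $s$ pairs, we find a subset of constant size with the same optimum. If $s$ is below
a suitable constant, return $X$. Otherwise let $Y$ initially be a net of $X$ for the formula
$f_e(x)>\lambda$, with $\beta=1/4$. Recursively find $B\subseteq Y$ with
$\opt(B)=\opt(Y)=(\lambda,x)$. If no $e\in X$ has $f_e(x)>\lambda$, return $B$. Otherwise add all such
pairs to $Y$ and repeat. By the net property, each repetition adds $O(s^{1-\gamma})$ pairs, where
$\gamma=1/(4D)$.

Apply Helly's theorem in $\R^{d+1}$ to the convex sets $\{(\lambda,x):f_e(x)\le\lambda\}$, $e\in X$, and the
convex set of points lexicographically less than $\opt(X)$. It gives a set $X_0\subseteq X$ of at most
$d+1$ pairs with $\opt(X_0)=\opt(X)$. If $\opt(Y)$ satisfies all the constraints of $X_0$, it equals
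$\opt(X)$. So every repetition but the last adds a new member of $X_0$ to $Y$. The running time
satisfies $T(s)\le(d+2)T(O(s^{1-\gamma}))+O(s\log s)$, and is therefore $O(s\log s)$. Take $X=E$.
\end{proof}

\section{The constrained optimization problem}

In this section $d=2$ and $\lambda^*=\min_{c\in V}\Delta_c$.

We first dispose of two cases. By~\eqref{eq:near}, every $c\in V$ with $\Delta_c\le9$ is among the
$O(1)$ points of $V$ within $9\sigma$ of $p$. We evaluate these points, and return the best if its
dilation is at most $9$. Next we compute $o$ and $B$ by Theorem~\ref{thm:free}, and return $o$ if
$o\in V$. From now on, then, $o\notin V$, $\lambda^*>9$, and $\Delta_c=F_H(c)$ for all $c\in V$. Put
$\lambda_0=\max\{9,\min_{c\in V}F_B(c)\}$. Then
\[
 \Delta_o<\lambda_0\le\lambda^* .
\]
The second inequality holds because $F_B(c)\le\Delta_c$. The first is clear if $\Delta_o<9$. Otherwise
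the ellipses $f_e\le\Delta_o$ are strictly convex, so $o$ is the only minimizer of $F_B$, and the
inequality again follows.

Let $m=\max\{n,|H|\}=\Theta(n)$. The remainder of the algorithm is as follows; covers and the constants
$\eta$ and $t_{\min}$ are defined in Section~\ref{sec:covers}.

\medskip
\noindent BEST-INPUT-CENTER:
\begin{enumerate}
\item Let $t\leftarrow m$ and form the trivial $m$-cover.
\item While $t\ge t_{\min}$:
 \begin{enumerate}
 \item Compute a lower bound on the dilation of each candidate, from a net of its list.
 \item Compare these bounds with $\lambda^*$, and discard the candidates whose bounds exceed it.
 \item Build a $t^{1-\eta}$-cover, and let $t\leftarrow t^{1-\eta}$.
 \end{enumerate}
\item Evaluate each remaining candidate using its list, and return the best.
\end{enumerate}

\subsection{Intersections of ellipses}

\begin{lemma}\label{lem:two}
If $e,e'$ are distinct short pairs and $\lambda\ge9$, the curves $f_e=\lambda$ and $f_{e'}=\lambda$ have at
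most two common points.
\end{lemma}

\begin{proof}
Let $e$ have midpoint $z$, length $\delta$, and unit direction $u$. Its ellipse has semi-axes
$r_1=\lambda\delta/2$ and $r_2=r_1\sqrt{1-\lambda^{-2}}$, and equation $(x-z)^TQ(x-z)=r_2^2$, where
$Q=I-\lambda^{-2}uu^T$. Use primes for $e'$ and put $w=z-z'$. Parametrize the first ellipse as
$z+y(\theta)$, with $y=r_1\cos\theta\,u+r_2\sin\theta\,u^\perp$. The common points are the zeros of
\[
 g(\theta)=y^TQ'y+2(Q'w)\cdot y+w^TQ'w-(r_2')^2 .
\]
The term $y^TQ'y=r_2^2+\lambda^{-2}r_1^2\cos^2\theta-\lambda^{-2}(u'\cdot y)^2$ is a constant plus a sinusoid in
$2\theta$. Each of its last two summands varies by at most $\delta^2/4$, so this sinusoid has amplitude
$q_2\le\delta^2/4$. The term $2(Q'w)\cdot y$ is a sinusoid in $\theta$. By Lemma~\ref{lem:mid}, its amplitude is
\[
 q_1\ge2r_2|Q'w|\ge\lambda\delta(1-\lambda^{-2})^{3/2}|w|>2\delta^2\ge8q_2 .
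\]
After shifting $\theta$ we have $g=q_0+q_1\cos\theta+q_2\cos(2\theta-\varphi)$. A zero of $g'$ must have
$|\sin\theta|\le1/4$. On each of the two arcs where this holds, $|g''|\ge q_1\sqrt{15}/4-4q_2>0$. Thus $g'$ has at
most two zeros on the circle, and by Rolle's theorem so does $g$.
\end{proof}

Write $R_\lambda(X)=\{x:F_X(x)\le\lambda\}$. For $\lambda\ge\lambda_0$, every ellipse $f_e\le\lambda$ has $o$ in its
interior. All \emph{directions} below are measured from $o$ and range over $[0,2\pi)$, and all intervals of
directions are half-open. As with the arc rings of~\cite{ew}, we describe $R_\lambda(X)$ by listing its boundary
arcs in order of direction.

\begin{lemma}\label{lem:ring}
For $\lambda\ge\lambda_0$ and $X\subseteq H$ with $|X|=s\ge1$, the boundary of $R_\lambda(X)$ has at most $2s$ arcs.
It can be built in $O(s\log(s+1))$ time, after which membership in $R_\lambda(X)$ or in its interior can be tested
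in $O(\log(s+1))$ time.
\end{lemma}

\begin{proof}
The boundary is the lower envelope of the radial functions of the ellipses. By Lemma~\ref{lem:two}, its arcs form a
Davenport--Schinzel sequence of order two, of length at most $2s-1$~\cite{sa}. This holds for every subset of $X$ too,
so we can build the envelope by divide and conquer with linear-time merges. Queries use binary search.
\end{proof}

\subsection{Covers}\label{sec:covers}

A \emph{wedge} is the set of points $x\ne o$ that have direction in a given interval and satisfy $f_g(x)\le\mu$, for a
given pair $g$ and a given $\mu\ge\lambda_0$. A pair $e$ \emph{cuts} a wedge \emph{at level} $\lambda$ if $f_e(x)>\lambda$
for some point $x$ of the wedge. The next lemma is proved by the sampling argument of Clarkson and Shor~\cite{cs}.
Randomness occurs only in its analysis.

\begin{lemma}\label{lem:count}
Let $\lambda\ge\lambda_0$ and $t\ge1$. Consider a family of wedges, each cut at level $\lambda$ by at most $t$ pairs of $H$.
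Let $I_1,\dots,I_M$ be disjoint intervals, and let $X_i$ be the set of pairs in $H$ that cut at level $\lambda$ some wedge
of the family whose directions lie in $I_i$. Then
\[
 \sum_i|X_i|\le4m+4tM .
\]
\end{lemma}

\begin{proof}
Form $S$ by choosing each pair of $H$ independently with probability $1/(2t)$. For $e\in X_i$, fix a point $x$ of one of
these wedges with $f_e(x)>\lambda$. Any pair whose ellipse is met by the ray $ox$ no later than that of $e$ cuts the same
wedge, so there are at most $t$ such pairs. With probability at least $\frac1{2t}\cdot\frac12$, the pair $e$ is the only
one of them in $S$. In that case $e$ contributes an arc of $R_\lambda(S)$ whose directions meet $I_i$. There are at most
$2|S|+M$ incidences between the arcs of $R_\lambda(S)$ and the intervals $I_i$. Taking expectations gives
$\sum_i|X_i|/(4t)\le m/t+M$.
\end{proof}

A wedge is described by $O(1)$ real numbers, with directions stored as unit vectors. So Lemma~\ref{lem:tools} applies to
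the formula ``$e$ cuts the wedge $W$ at level $\lambda$,'' with $u=e$. It also applies to the formula $f_e(c)\ge f_{e'}(c)$,
with $u=c$. Let $D$ serve for both formulas, and put $\eta=\beta/(2D)$. Several quantities below have the form
$t^{O(\beta)}$, where the constant in the exponent does not depend on $\beta$. We fix $\beta>0$ so small that all of them are
$O(t)$, and then fix a sufficiently large constant $t_{\min}$. Lemma~\ref{lem:tools}(b) now gives:
\begin{itemize}
\item[($*$)] If $t\ge t_{\min}$ and $L$ is a set of at most $9t$ pairs, then in $O(t\log t)$ time we can find a net
$N\subseteq L$ of size $O(t^\beta)$, nonempty if $L$ is, with the following property. For every wedge and every level, if no
pair of $N$ cuts the wedge at that level, then at most $t^{1-\eta}$ pairs of $L$ do.
\end{itemize}

\begin{definition}
A \emph{$t$-cover} consists of a level $\lambda\in[\lambda_0,\lambda^*]$, a set $C\subseteq V$ of \emph{candidates} that includes
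every optimal center, and a sequence of wedges whose intervals partition $[0,2\pi)$ and whose union contains $C$. The sequence
is divided into at most $2m/t$ \emph{blocks}, each of at most $t^\beta$ consecutive wedges. A block stores the candidates lying
in it and a \emph{list} of at most $9t$ pairs of $H$. The list includes every pair of $H$ that cuts one of the block's wedges at
level $\lambda$.
\end{definition}

The trivial $m$-cover has level $\lambda_0$, candidates $V$, a single wedge large enough to contain $V$, and list $H$. In any
cover, a candidate $c$ in a block with list $L$ satisfies
\begin{equation}\label{eq:local}
 \Delta_c=\max\{\lambda,F_L(c)\},
\end{equation}
since $\Delta_c=F_H(c)\ge\lambda$ and every pair of $H\setminus L$ has value at most $\lambda$ at $c$.

\subsection{Comparing values with the optimum}

We must compare many numbers with $\lambda^*$, and cannot afford a binary search that examines every candidate at each step.
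Instead we use the familiar staircase search of a monotone matrix.

\begin{lemma}\label{lem:stair}
Let $\mu_1<\dots<\mu_K$, and let the candidates be divided into $k$ groups. Suppose that, for any group and any $j$, we can test
in time $T$ whether some $c$ in the group has $\Delta_c\le\mu_j$. Then in $O((k+K)T)$ time we can determine which $\mu_j$ are at
least $\lambda^*$.
\end{lemma}

\begin{proof}
Start with $j=K$ and the first group. If the test succeeds, then $\mu_j\ge\lambda^*$, and we decrease $j$. If it fails, it would
also fail for all smaller $j$, and we move to the next group. We stop when $j=0$ or no groups remain. In the latter case
$\mu_j<\lambda^*$.
\end{proof}

\begin{lemma}\label{lem:pass}
Suppose we have a $t$-cover of level $\lambda$, where $t\ge t_{\min}$ and either $t\le m^{1-\eta}$ or $t=m$. Given at most
$K=\lceil m^{\eta/4}\rceil$ sorted numbers $\mu_j>\lambda$, we can determine which are at least $\lambda^*$ in $O(m\log t)$ time.
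\end{lemma}

\begin{proof}
First let $t\le m^{1-\eta}$. Divide the candidates of each block into groups of size at most $t$, giving $O(m/t)$ groups in all.
By~\eqref{eq:local} and Lemma~\ref{lem:ring}, a test takes $O(t\log t)$ time. Since $K=O(m/t)$, Lemma~\ref{lem:stair} gives the result.

Now let $t=m$. Here we must construct groups that are cheap to test for every $\mu_j$. Put $\tau=m^{1-\eta}$, and let $N$ be the net
for $H$ given by ($*$).

\emph{Intervals.} Build all the regions $R_{\mu_j}(N)$. The endpoints of their arcs divide $[0,2\pi)$ into $m^{O(\beta)}$ elementary
intervals. Over an elementary interval, $R_{\mu_j}(N)$ forms a wedge. No pair of $N$ cuts this wedge at level $\mu_j$, so at most $\tau$
pairs of $H$ do. For a union $I$ of consecutive elementary intervals, let $X_j(I)$ be the set of pairs of $H$ that cut at level $\mu_j$
one of the wedges of $R_{\mu_j}(N)$ over $I$. Classify $H$ by Lemma~\ref{lem:tools}(a), with respect to all these wedges and their levels,
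in $O(m\log m)$ time. Each $X_j(I)$ is then a union of classes. Its size can be found in $m^{O(\beta)}$ time, and its members in
$O(|X_j(I)|)$ further time.

Scan the elementary intervals in order, merging them into an interval $I$ that is closed as soon as $|X_j(I)|\ge8K\tau$ for some $j$.
Every resulting interval has $|X_j(I)|\le9K\tau$ for all $j$. If $M_j$ intervals are closed because of $j$, Lemma~\ref{lem:count} gives
$8K\tau M_j\le4m+4\tau M_j$, so $M_j\le m/(K\tau)$. There are therefore at most $m/\tau+1$ intervals. A second application of
Lemma~\ref{lem:count} gives $\sum_I|X_j(I)|=O(m)$ for each $j$.

\emph{Batches.} Split the candidates with direction in $I$ into batches of size $\lfloor K\tau\rfloor$, and at most one smaller batch.
This gives $O(m/\tau)$ batches. Assign a batch $P$ from interval $I$ the vector $w(P)$ with coordinates $w_j(P)=|P|+|X_j(I)|$. Then
\[
 w_j(P)=O(K\tau),\qquad\sum_Pw_j(P)=O(m)\qquad\text{for each }j .
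\]
For the second bound, note that there are $O(m/(K\tau))$ full batches, and at most one other batch in each interval.

\emph{Groups.} Distribute the batches one at a time among $K$ groups. Let $\ell_i$ be the sum of the vectors in group $i$, and let
$\bar\ell$ be the mean of the $\ell_i$. Put a batch with vector $w$ in a group minimizing $\ell_i\cdot w$. The potential
\[
 \Psi=\sum_i|\ell_i-\bar\ell|^2=\sum_i|\ell_i|^2-K|\bar\ell|^2
\]
increases by at most $2(\ell_i-\bar\ell)\cdot w+|w|^2\le|w|^2$. At the end, therefore, $\Psi=O(K^2\tau m)=O(m^2/K^2)$, because
$K^4\tau=O(m)$. Each coordinate of $\bar\ell$ is $O(m/K)$, so each coordinate of every $\ell_i$ is $O(m/K)$. The construction of the
groups takes $O(m\log m)$ time in all.

\emph{Tests.} A candidate $c$ with direction in $I$ has $\Delta_c\le\mu_j$ if and only if it lies in both $R_{\mu_j}(N)$ and
$R_{\mu_j}(X_j(I))$. By Lemma~\ref{lem:ring}, a group can thus be tested in $O((m/K)\log m)+m^{O(\beta)}$ time. Lemma~\ref{lem:stair} makes
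at most $2K$ tests, for a total of $O(m\log m)$.
\end{proof}

\begin{lemma}\label{lem:search}
Given a cover as in Lemma~\ref{lem:pass} and any list of at most $m$ numbers, we can determine which are at most $\lambda^*$ in
$O(m\log t+mt^{-1/2}\log m)$ time.
\end{lemma}

\begin{proof}
Numbers at most $\lambda$ need no work. For the others we first decide which are at least $\lambda^*$. If the numbers are sorted, applying
Lemma~\ref{lem:pass} to $K$ evenly spaced undecided values leaves at most a $1/K$ fraction undecided. So $O(1/\eta)=O(1)$ applications
decide a sorted list.

Sorting the whole list would cost too much. Instead, split it into $O(m/t)$ sublists of size at most $t$, and sort each one. Select every
$\lceil\sqrt t\,\rceil$th member of each sublist. Sort the $O(m/\sqrt t)$ selected numbers together and decide them. Each sublist now has
$O(\sqrt t)$ undecided members; sort all of these together and decide them too.

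Finally, among the values found to be at least $\lambda^*$, only the smallest, $\mu$, can equal $\lambda^*$. By~\eqref{eq:local}, $\mu>\lambda^*$
exactly when some candidate is interior to $R_\mu(L)$, where $L$ is the list of its block. Lemma~\ref{lem:ring} checks this in $O(m\log t)$ time.
\end{proof}

\subsection{The optimization algorithm}

\begin{lemma}\label{lem:refine}
Given a $t$-cover as in Lemma~\ref{lem:pass}, we can construct a $t'$-cover, where $t'=t^{1-\eta}$, in $O(m\log t+mt^{-1/2}\log m)$ time.
\end{lemma}

\begin{proof}
\emph{The new level.} For each block, compute a net $N$ of its list $L$ by ($*$). Classify its candidates by Lemma~\ref{lem:tools}(a), with
respect to the comparisons $f_e(c)\ge f_{e'}(c)$ for $e,e'\in N$. The members of a class share a maximizing pair in $N$. So we obtain $F_N(c)$
for all candidates of the block, at a cost of $O(\log t)$ per candidate plus $t^{O(\beta)}$.

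Apply Lemma~\ref{lem:search} to the values $F_N(c)$ from all blocks together. Let $\lambda'$ be the maximum of $\lambda$ and those values that are
at most $\lambda^*$. Discard each candidate with $F_N(c)>\lambda'$. Such a candidate has $\Delta_c\ge F_N(c)>\lambda^*$, so no optimal center is lost.

\emph{The new wedges.} Intersect the wedges of each block with $R_{\lambda'}(N)$. Two distinct ellipses meet in at most four points, so the
result splits into $O(t^\beta)$ wedges per block. These contain all remaining candidates. Consider one of the new wedges. It lies in an old wedge,
and $\lambda'\ge\lambda$, so no pair of $H\setminus L$ cuts it at level $\lambda'$. No pair of $N$ does either. By ($*$), it is cut at level
$\lambda'$ by at most $t'$ pairs of the entire set $H$.

\emph{The new blocks.} Within each old block, scan the new wedges in order and collect them into new blocks. The list of a new block consists of
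the pairs that cut its wedges at level $\lambda'$. Close the current block as soon as
\begin{enumerate}
\item[(i)] its list has at least $8t'$ pairs, or
\item[(ii)] it has $\lfloor(t')^\beta\rfloor$ wedges, or the old block is exhausted.
\end{enumerate}
Each list then has at most $9t'$ pairs. If $M$ blocks in total are closed by rule~(i), Lemma~\ref{lem:count} gives $8t'M\le4m+4t'M$, so $M\le m/t'$.
Rule~(ii) closes $O(t^\beta/(t')^\beta)=O(t^{\eta\beta})$ blocks within each old block, hence $O(mt^{\eta\beta-1})$ in all. For $t\ge t_{\min}$ this is
at most $mt^{\eta-1}=m/t'$. So there are at most $2m/t'$ new blocks, as required. Note that the constant $2$ does not grow from round to round.

To carry out the scan, classify $L$ with respect to the new wedges of its block at level $\lambda'$, by Lemma~\ref{lem:tools}(a). Every new list is a
union of classes, so the scan takes $t^{O(\beta)}$ time per old block. Writing out all the lists takes $O(m)$ time. Each candidate finds its new block by
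a binary search within its old block, in $O(\log t)$ time.

Apart from the call to Lemma~\ref{lem:search}, we spend $O(t\log t)$ time on each of the $O(m/t)$ old blocks and $O(\log t)$ time on each candidate.
\end{proof}

\begin{theorem}\label{thm:main}
Given a set $V$ of $n$ points in the plane, a center $c\in V$ of minimum dilation, and that dilation, can be found in $O(n\log n)$ deterministic time.
\end{theorem}

\begin{proof}
The preliminary steps take $O(n\log n)$ time. Starting from the trivial cover, apply Lemma~\ref{lem:refine} with $t_i=m^{(1-\eta)^i}$, for $i=0,1,\dots$, as long
as $t_i\ge t_{\min}$. We have $\sum_i\log t_i=O(\log m)$. Since $t_{\min}$ is large, $t_{i+1}\le t_i/2$ in every round, and so $\sum_it_i^{-1/2}=O(1)$. The rounds
therefore take $O(m\log m)$ time in total. The last cover has lists of constant size, so~\eqref{eq:local} gives the dilation of each remaining candidate in
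constant time. These candidates include every optimal center.
\end{proof}

\section{The lower bound}

Ben-Or~\cite{benor} proved that an algebraic computation tree deciding a set $W\subseteq\R^k$ with $N$ connected components has depth $\Omega(\log N)-O(k)$. His proof
also allows nodes that solve algebraic problems of constant size, since each adds $O(1)$ variables and constraints of bounded degree to the system describing a path.
We show that merely naming an optimal center is hard, even if its dilation is not requested.

\begin{theorem}\label{thm:lower}
In every fixed dimension, an algebraic computation tree that finds an optimal center for either the constrained or the unconstrained problem has depth $\Omega(n\log n)$.
\end{theorem}

\begin{proof}
Let $k=n-2\ge2$ and $U=4k$. Given $x_1,\dots,x_k\in[0,U]$ with minimum gap $g>0$, place points on the first coordinate axis at $x_1,\dots,x_k$, $8U$, and $8U+1$. For a center
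in $V$, a pair consisting of some $x_i$ and one of the last two points has value at most $3$.

Suppose $g\ge4$. The center $8U$ has dilation at most $4U$. A center with first coordinate at most $4U$ has dilation at least $8U$, because of the last two points. So every
optimal center has first coordinate greater than $4U$.

Suppose $g\le1/4$. The center $x_1$ has dilation at most $\max\{2U/g,16U+1\}<6U/g$. A center with first coordinate greater than $4U$ has dilation at least $6U/g$. So every
optimal center has first coordinate at most $4U$. Both conclusions hold for both problems.

Let $W$ be the set of $x\in[0,U]^k$ for which the tree returns a center with first coordinate greater than $4U$. It can be decided with $O(k)$ additional depth. It contains all
$k!$ permutations of $(4,8,\dots,4k)$. A path in $[0,U]^k$ between two of these permutations must reach $g=0$. It therefore passes through an input with $g=1/4$, which is not in $W$.
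Hence the semialgebraic set $W$ has at least $k!$ components.
\end{proof}

\section{The constrained problem in higher dimensions}

For $d\ge3$ we use the following range searching bound of Agarwal, Aronov, Ezra, Katz, and Sharir~\cite{aaeks}; see also the introduction of~\cite{aes}. Fix $a,b\ge2$ and
$\varepsilon>0$. Given $O(n)$ points in $\R^a$, and $n$ semialgebraic ranges from a family of constant complexity with $b$ real parameters, the number of points in each range can
be computed in $O(n^{(2ab-a-b)/(ab-1)+\varepsilon})$ total expected time.

\begin{theorem}\label{thm:high}
For fixed $d\ge3$ and $\varepsilon>0$, the constrained problem can be solved in $O(n^{2-(3d-2)/(2d^2-1)+\varepsilon})$ expected time. For $d=3$ this is $O(n^{27/17+\varepsilon})$.
\end{theorem}

\begin{proof}
We use the random elimination loop of~\cite{ew}. Starting with all of $V$ as candidates, choose a random candidate, compute its dilation $\lambda$, and keep only the candidates $c$ with
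$\Delta_c<\lambda$. When none remain, the last one chosen is optimal. The expected number of rounds is $O(\log n)$.

To perform a round, regard the pairs of $E$ as points in $\R^{2d}$. By Theorem~\ref{thm:eval}, $c$ is kept exactly when the range $\{e:f_e(c)\ge\lambda\}$ contains none of these points.
For fixed $\lambda$ these ranges have $d$ parameters. Apply the bound above with $a=2d$ and $b=d$, and absorb the number of rounds into $\varepsilon$.
\end{proof}

Whether near-linear time is possible for $d\ge3$ remains open. Such an algorithm would also solve the \emph{discrete 1-center problem} on integer points, for which we know of no
near-linear algorithm when $d\ge4$. That problem asks for a point $c\in P$ minimizing $\rho(c)=\max_{q\in P}|cq|$.

To see this, let $P\subseteq\{1,\dots,U\}^d$ have at least two points. Form $V$ by adding a twin of each point, shifted by $\delta=1/(10dU)$ along the first axis. For $c\in V$, the maximum
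of $f_e(c)$ over twin pairs is within $1$ of $2\rho(c)/\delta\ge1/\delta$. Every other pair has value at most $4(dU+1)\le1/\delta-1$. So if $\bar c\in P$ is $c$ or its twin, then
$|\delta\Delta_c/2-\rho(\bar c)|\le3\delta/2$. Distinct values of $\rho$ on $P$ are square roots of integers at most $dU^2$, so they differ by at least $1/(2dU)>3\delta$. An optimal star center
$c$ therefore gives a discrete 1-center $\bar c$.

\end{document}
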